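\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rb}[1]{\llbracket #1\rrbracket}
\newcommand{\scp}{\mathsf{s}}
\newcommand{\dep}{\mathsf{d}}
\newcommand{\hgt}{\mathsf{h}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Rg}{\mathsf{R}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\find}{\mathtt{find}}
\newcommand{\mrk}{\mathtt{mark}}
\newcommand{\letrec}{\texttt{letrec}}

\title{Maximal Sharing is Linear}
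\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Condoluci, Accattoli and Sacerdoti Coen showed that two $\lambda$-terms with shared subterms can be compared in linear time. A harder task is to find \emph{all} pairs of equivalent subterms, and so the most compact representation of a term. Binders make this a bisimilarity problem on a graph with cycles, and the best known bound is $O(n\log n)$, even for terms without sharing.

We solve it in deterministic linear time, for terms with arbitrary acyclic sharing. After one linear computation, any two subterms, open or closed, can be compared in constant time, for both ordinary and context-sensitive $\alpha$-equivalence.

The method also applies to cyclic terms, where it removes binders by a linear-time reduction to finite automata. Equality of \letrec{} terms is then decided in time $O(n\,\alpha(n))$, improving on $O(n\log n)$. We do not remove this last inverse Ackermann factor, but prove that it can be removed if and only if equivalence of deterministic automata is decidable in linear time.
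\end{abstract}

\section{Introduction}

\subsection*{From One Test to All Tests}

\paragraph{Sharing equality.}
Implementations of the $\lambda$-calculus store terms as graphs in which a subterm may have several parents. Such a graph can be exponentially smaller than the term that it denotes, so two graphs have to be compared without being unfolded. Accattoli and Dal Lago did this in quadratic time~\cite{ADL}, and Condoluci, Accattoli and Sacerdoti Coen in linear time~\cite{CAS}.

The theorem of~\cite{CAS} takes an acyclic $\lambda$-graph and a \emph{query}, which is a set of pairs of roots. It decides whether all the pairs are equal and, if they are, returns the \emph{smallest} sharing equivalence containing them. The algorithm thus confirms equalities that are proposed to it. It does not discover equalities, and it does not accept open subterms in a query.

\paragraph{Maximal sharing.}
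Eliminating common subexpressions, or compressing a library of proofs, calls for the \emph{largest} sharing equivalence. This single relation answers every query, and the quotient by it is the smallest graph denoting the given terms. For first-order terms it has long been computable in linear time~\cite{DST}. For $\lambda$-terms the known bound is $O(n\log n)$~\cite{BOG}.

\paragraph{Recursion.}
The same two questions, testing an equality and maximising sharing, arise for terms with \letrec{} and for recursive types with quantifiers. There the graphs are cyclic and denote infinite terms, and the algorithm of~\cite{CAS} does not apply.

\subsection*{Computing Maximal Sharing}

\paragraph{The obstacle.}
First-order terms are classified from the leaves upwards. With binders, the class of a variable depends on the class of its binder, which depends on the class of its body, which contains the variable. Partition refinement copes with this circularity at the price of a logarithmic factor.

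\paragraph{Scopes.}
We break the circularity with one pointer per node. The \emph{scope} of a node is the binder of its innermost dangling variable. These pointers form a forest. If we label each node by its depth in this forest and erase the binding edges, we obtain a first-order graph. We prove that
\begin{center}
\emph{two nodes are equivalent if and only if they are equal in the first-order graph\\ and their scopes are equivalent.}
\end{center}
The first condition is settled by a pass up the term, and the second by a pass down the forest. The forest itself is found in linear time, by an algorithm for loops in flow graphs.

\paragraph{Previous work.}
For syntax trees, Maziarz, Ellis, Lawrence, Fitzgibbon and Peyton Jones hash all subterms modulo ordinary $\alpha$-equivalence in time $O(n\log^2 n)$~\cite{MELFP}. Blaauwbroek, Ol\v{s}\'ak and Geuvers do so in time $O(n\log n)$ for \emph{context-sensitive} $\alpha$-equivalence, which they identify with bisimilarity~\cite{BOG}. They also point out that general partition refinement computes the classes within the same bound.

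For \letrec{} terms of size $n$, Grabmayer and Rochel decide equality in time $O(n^2\alpha(n))$ and maximise sharing in time $O(n^2\log n)$~\cite{GR}. Here and below $\alpha(n)$ is the inverse Ackermann function. The square comes from the scope delimiters that they insert in the graph.

The work closest to our method is by Gauthier and Pottier~\cite{GP}. They decide equality of recursive types with quantifiers in time $O(n\log n)$, by numbering each binder just above the variables free in it. Up to conventions, our depth labels are their numbering.

\paragraph{Contributions.}
Let $n$ be the number of nodes and $q$ the number of pairs in a query. All our bounds are deterministic and worst-case.
\begin{center}
\begin{tabular}{lll}
\hline
Problem & Previous bound & This paper\\
\hline
acyclic, query on roots & $O(n+q)$ \cite{CAS} & $O(n+q)$\\
acyclic, query on any nodes & $O(n\,\alpha(n)+q)$ \cite{HK,Tarjan75} & $O(n+q)$\\
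acyclic, maximal sharing & $O(n\log n)$ \cite{Hopcroft,BOG} & $O(n)$\\
cyclic, equality & $O(n\log n)$ \cite{GP} & $O(n\,\alpha(n))$\\
cyclic, maximal sharing & $O(n^2\log n)$ \cite{GR} & $O(n\log n)$\\
\hline
\end{tabular}
\end{center}
The acyclic bounds are optimal. They form our main result, Theorem~\ref{thm:main}, which contains the main theorem of~\cite{CAS}. The cyclic bounds follow from Theorem~\ref{thm:cyclic}, which shows that the two cyclic problems are equivalent, under linear-time reductions, to equivalence and minimisation of automata. We also extend linear-time equality to $\eta$, and show that it does not extend to ill-scoped graphs unless triangles can be detected in linear time.

\paragraph{What is new, and what is left open.}
Several ingredients are known. For closed terms, the first-order characterisation of equality is essentially that of~\cite{GP}. Our chains of scopes correspond to the eager abstraction prefixes of~\cite{GR}, and the scope forest is akin to the nesting tree of Lei{\ss}a and Griebler~\cite{LG}. The algorithm for scopes adapts Tarjan's algorithm for loops~\cite{Tarjan74}, with the set union structure of Gabow and Tarjan~\cite{GT}.

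To our knowledge, three things are new. The first is that the numbering can be computed in linear time, even on cyclic graphs. The second is the decomposition of the largest sharing equivalence displayed above. The third is the resulting automaton of linear size. Given that automaton, the last line of the table needs only an $O(n\log n)$ computation of scopes; the other improvements need the linear one.

The statement that one would most like is that equality is linear for \emph{all} $\lambda$-graphs, cyclic ones included. We neither prove nor refute it. We prove that it is the same question as whether the bound of Hopcroft and Karp for automata can be made linear.

The body of the paper gives the definitions, algorithms and statements. The proofs are in the appendices.

\section{Related Problems and Technical Choices}

\paragraph{Related problems.}
\begin{itemize}
\item \emph{Hashing trees.} The note~\cite{Purple} studies ordinary $\alpha$-equivalence of the subterms of a syntax tree. To our knowledge it achieves linear time with randomised fingerprints, and $O(n\log n)$ for exact classes. We claim no novelty for randomised hashing of trees. Our classes are exact and our input may be shared. As in~\cite{MELFP}, distinct binders bind distinct variables.
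\item \emph{Loop nesting.} With its binding edges, an acyclic $\lambda$-graph is a flow graph whose loops are headed by abstractions. Loop nesting forests are computable in linear time~\cite{BGKRTW}. A cyclic $\lambda$-graph has further loops, which must not count as scopes, so we give a direct proof covering both cases.
\item \emph{Unification.} Paterson and Wegman's algorithm~\cite{PW}, on which~\cite{CAS} is based, finds a smallest equivalence. We use its idea of propagating equalities through class representatives, but only in Proposition~\ref{prop:smallest}.
\end{itemize}

\paragraph{Technical choices.}
We work on a RAM with words of $\Theta(\log n)$ bits. Nodes are numbered from $1$ to $n$, and a bound variable points to its binder. The Gabow--Tarjan structure uses table lookups on words, which the algorithm of~\cite{CAS} does not need.

Inputs and outputs are graphs. A \letrec{} term gives a graph of linear size in the usual way~\cite[Section~4]{GR}: recursion variables become edges, unused definitions are dropped, and a definition such as $f=f$ becomes a constant. We do not treat printing a graph back as a \letrec{} term. Constants are represented by free variables, and a binder such as $\forall$ by a constant applied to an abstraction.

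\section{Preliminaries}

\paragraph{Graphs.}
We use the graphs of~\cite{CAS}, except that cycles are allowed and roots are therefore designated explicitly.

\begin{definition}[$\lambda$-graphs]
A \emph{pre-$\lambda$-graph} is a finite set of nodes, some of which are \emph{roots}. Each node has one of four \emph{kinds}:
\begin{itemize}
\item an \emph{application} has a left child ($\swarrow$) and a right child ($\searrow$);
\item an \emph{abstraction} has one child, its body ($\downarrow$);
\item a \emph{free variable} has no child, and has a name that no other node has;
\item a \emph{bound variable} has no child, and has a \emph{binder}, which is an abstraction.
\end{itemize}
A \emph{path} goes from nodes to their children, never to binders, and contains its two ends. Every node must be reachable from a root by a path.

A \emph{$\lambda$-graph} is a pre-$\lambda$-graph that is \emph{dominated}: every path from a root to a bound variable contains the binder of that variable. It is \emph{acyclic} if no path of positive length leads from a node to itself.
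\end{definition}

The graphs of~\cite{CAS} are the acyclic $\lambda$-graphs whose roots are the nodes without parents. In an acyclic graph, the \emph{height} $\hgt(u)$ is the length of a longest path from $u$.

A path is determined by its first node $u$ and its \emph{trace}, a word $\tau$ over $\{\swarrow,\downarrow,\searrow\}$. We write $u\cdot\tau$ for its last node, when the path exists. A \emph{spanning forest} chooses one parent for each non-root, in such a way that every node is reached from a root. The words \emph{ancestor} and \emph{lowest} always refer to such a forest. From now on $G$ is a $\lambda$-graph with $n$ nodes.

\paragraph{Readback.}
We read back every node, and not only the roots. A variable whose binder is not met on the way uses that binder as its name.

\begin{definition}[Readback]
The \emph{readback} $\rb{u}$ is the possibly infinite tree whose positions are the traces $\tau$ for which $u\cdot\tau$ exists. Applications, abstractions and free variables are copied from $u\cdot\tau$. Suppose that $u\cdot\tau$ is a bound variable with binder $\ell$.
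\begin{itemize}
\item If the path contains $\ell$, let $\sigma$ be the longest prefix of $\tau$ with $u\cdot\sigma=\ell$. We say that $\tau$ is \emph{bound at} $\sigma$, and label it by its de Bruijn index, the number of abstraction positions strictly between $\sigma$ and $\tau$.
\item Otherwise we say that $\tau$ is \emph{loose}, and label it by the node $\ell$.
\end{itemize}
Two nodes are \emph{$\alpha$-equivalent} if they have the same readback.
\end{definition}

Given the shape of the tree, the index and the prefix $\sigma$ determine each other. By domination the readback of a root has no loose position, and on acyclic graphs it is the readback of~\cite{CAS}. On a syntax tree, $\alpha$-equivalence of nodes is the relation considered in~\cite{MELFP}.

\section{The Theory of Maximal Sharing}

\paragraph{Scopes.}
Let $\Lo(u)$ be the set of abstractions that label loose positions of $\rb{u}$. Thus $\ell\in\Lo(u)$ if and only if some path from $u$ to a variable bound by $\ell$ avoids $\ell$. These sets may have quadratic total size and are never computed. One element of each is enough.

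\begin{lemma}[Nesting]\label{lem:nesting}
Let $u$ be a node.
\begin{enumerate}
\item If $\ell\in\Lo(u)$, then $\ell\ne u$ and every path from a root to $u$ contains $\ell$.
\item If $u'$ is a child of $u$, then $\Lo(u')\subseteq\Lo(u)\cup\{u\}$.
\item If $\Lo(u)\neq\emptyset$, then exactly one $m\in\Lo(u)$ satisfies $\Lo(u)\setminus\{m\}\subseteq\Lo(m)$. In any spanning forest, the members of $\Lo(u)$ are proper ancestors of $u$, and $m$ is the lowest of them.
\end{enumerate}
\end{lemma}

\begin{definition}[Scope, chain, depth]
The \emph{scope} $\scp(u)$ is the node $m$ of Lemma~\ref{lem:nesting}(3), or $\bot$ if $\Lo(u)=\emptyset$. The \emph{chain} $\Ch(u)$ is the empty sequence if $\scp(u)=\bot$, and otherwise is $\Ch(\scp(u))$ followed by $\scp(u)$. The \emph{depth} $\dep(u)$ is the length of $\Ch(u)$. We write $\Ch_0(u),\dots,\Ch_{\dep(u)-1}(u)$ for its entries, and $\Ch^+(u)$ for $\Ch(u)$ followed by $u$.
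\end{definition}

The recursion is well founded because $\scp(u)$ is a proper ancestor of $u$. The entry $\Ch_i(u)$ is an abstraction of depth $i$. The scope of a bound variable is its binder.

\paragraph{The numbered graph.}
Let $\lab(u)$ consist of the kind of $u$, its depth and, for a free variable, its name. Write $u\simeq v$ if the same traces exist from $u$ and from $v$, and $\lab(u\cdot\tau)=\lab(v\cdot\tau)$ for each of them. This is equality of first-order unfoldings: it makes no use of binding edges.

\begin{example}
Write an abstraction of depth $i$ as $\lambda_i$, and the variables that it binds as $i$. Then
\[
\lambda x.\,(\lambda y.\,y\,x)\,(\lambda z.\lambda w.\,w\,x)
\qquad\text{becomes}\qquad
\lambda_0.\,(\lambda_1.\,1\;0)\,(\lambda_1.\lambda_1.\,1\;0).
\]
The subterms $\lambda y.\,y\,x$ and $\lambda w.\,w\,x$ become identical. With de Bruijn indices or levels they would not.
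\end{example}

Numbers are reused, but they never capture a variable. Moreover, they can be recovered from the readback. These two facts give the following statement, whose closed case is essentially due to Gauthier and Pottier~\cite{GP}.

\begin{proposition}[$\alpha$-equivalence]\label{prop:alpha}
$\rb{u}=\rb{v}$ if and only if $u\simeq v$ and $\scp(u)=\scp(v)$.
\end{proposition}

\paragraph{Sharing equivalences.}
We extend every relation on nodes by relating $\bot$ to itself and to nothing else.

\begin{definition}[Sharing equivalence]\label{def:sharing}
A relation $R$ is a \emph{bisimulation} if, whenever $u\mathrel R v$, the two nodes have the same kind and:
\begin{itemize}
\item their corresponding children are related;
\item if they are bound variables, their binders are related;
\item if they are free variables, they are equal.
\end{itemize}
It is \emph{scoped} if $u\mathrel R v$ also implies $\scp(u)\mathrel R\scp(v)$. A \emph{sharing equivalence} is a scoped bisimulation that is an equivalence relation.
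\end{definition}

The condition on scopes is absent from~\cite{CAS}. In that setting it holds automatically, so the two definitions agree.

\begin{proposition}[Acyclic graphs]\label{prop:acyclic}
On an acyclic $\lambda$-graph, every bisimulation is scoped.
\end{proposition}

With cycles some such condition is needed, as Grabmayer and Rochel observed~\cite[Example~4.2]{GR}. Consider $g=\lambda x.\,x\,(\lambda y.\,x\,g)$ and $h=\lambda x.\,x\,h$. Relating all nodes of the same kind gives a bisimulation, although $g$ and $h$ have different unfoldings. This bisimulation is not scoped.

\paragraph{The maximal sharing theorem.}
The relation $\simeq$ is too coarse on open nodes. For instance, it identifies the variable of $\lambda x.x$ with that of $\lambda x.x\,x$. It suffices to repeat the test along the chains. Define $\sim$, by recursion on depth, by
\begin{equation}\label{eq:sim}
u\sim v \quad\Longleftrightarrow\quad u\simeq v\ \text{ and }\ \scp(u)\sim\scp(v).
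\end{equation}

\begin{theorem}[Maximal sharing]\label{thm:largest}
The relation $\sim$ is a sharing equivalence, and it contains every scoped bisimulation. Moreover, $\rb{u}=\rb{v}$ if and only if $u\sim v$ and $\scp(u)=\scp(v)$. In particular, two roots are related by $\sim$ if and only if they have the same readback.
\end{theorem}

By Proposition~\ref{prop:acyclic}, on acyclic graphs $\sim$ is bisimilarity. On syntax trees it is therefore the context-sensitive $\alpha$-equivalence of~\cite{BOG}. The next statement explains the word \emph{maximal}. The roots of a quotient are the classes that contain a root.

\begin{proposition}[The smallest graph]\label{prop:quotient}
The quotient $G/{\sim}$ is a $\lambda$-graph, acyclic if $G$ is, and each root of $G$ has the same readback as its class. Among the $\lambda$-graphs with the same set of readbacks of roots as $G$, it has the fewest nodes, and up to isomorphism it is the only one with that number of nodes.
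\end{proposition}

\paragraph{Arbitrary queries.}
A \emph{query} is now any set $Q$ of pairs of nodes. By Theorem~\ref{thm:largest}, some sharing equivalence contains $Q$ if and only if $Q\subseteq{\sim}$.

Queries are restricted to roots in~\cite{CAS} because, in general, propagating a query to children creates new requests on binders, which have to be propagated in turn. Scopes remove this alternation. For $Q\subseteq{\sim}$, let $Q^{\uparrow}$ be the least equivalence containing $Q$ and closed under passing to scopes. Let $Q^{\#}$ be the least equivalence containing $Q$ and closed under passing to corresponding children.

\begin{proposition}[Up once, down once]\label{prop:updown}
If $Q\subseteq{\sim}$, then $(Q^{\uparrow})^{\#}$ is the smallest sharing equivalence containing $Q$.
\end{proposition}

\section{Algorithms for Maximal Sharing}

Equation~\eqref{eq:sim} splits the computation into two phases:
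\begin{enumerate}
\item the \emph{Scope Pass} computes $\scp$ and $\dep$, on any $\lambda$-graph;
\item the \emph{Class Pass} computes $\simeq$ and then $\sim$, on an acyclic $\lambda$-graph.
\end{enumerate}
Only the first phase looks at binding edges. For cyclic graphs, Section~\ref{sec:beyond} replaces the second phase by algorithms for automata.

\section{The Scope Pass}

\paragraph{Intuitions for the Scope Pass.}
Call $\Rg(\ell)=\{u:\ell\in\Lo(u)\}$ the \emph{region} of an abstraction $\ell$. It can be found by searching backwards from the variables of $\ell$, stopping at $\ell$. If inner abstractions are treated first, the scope of a node is the first abstraction whose search reaches it.

Regions overlap, so a search has to skip the nodes found earlier. A region can be entered only through its abstraction. Hence, on meeting a node found earlier, it is safe to jump to its nearest ancestor that has not yet been found. The jumps follow a forest that is fixed in advance, which is the case in which set union takes linear time.

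\begin{theorem}[Gabow and Tarjan~\cite{GT}]\label{thm:gt}
Let $F$ be a rooted forest with $n$ nodes, given in advance, with all nodes unmarked. Let $\mrk(v)$ mark a non-root $v$, and let $\find(v)$ return the nearest unmarked ancestor of $v$, possibly $v$ itself. Any on-line sequence of $k$ such operations can be executed in total time $O(n+k)$ on a RAM.
\end{theorem}

The theorem is stated in~\cite{GT} for a tree; for a forest, add a common root.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{a $\lambda$-graph $G$}
\KwResult{the scope $S[u]$ of every node $u$}
build a spanning forest $F$ by breadth-first search from all the roots\;
set $S[u]:=\bot$ for every node $u$\;
\For{every abstraction $\ell$, in reverse order of discovery}{
  $W:=$ a stack holding the variables bound by $\ell$\;
  \While{$W$ is not empty}{
    pop $w$ from $W$, and set $t:=\find(w)$\;
    \If{$t\ne\ell$}{
      $S[t]:=\ell$, and $\mrk(t)$\;
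      push on $W$ all the parents of $t$ in $G$\;
    }
  }
}
\caption{The Scope Pass}\label{alg:scope}
\end{algorithm}

\subsection{Correctness and Completeness}

Call \emph{phase $\ell$} the iteration of the outer loop of Algorithm~\ref{alg:scope} for the abstraction $\ell$. Correctness says that this phase marks only nodes of scope $\ell$. Completeness says that it leaves no node of $\Rg(\ell)$ unmarked, although it skips parts of the graph.

\begin{proposition}[Invariant]\label{prop:invariant}
After each phase, the marked nodes are exactly those in the regions of the abstractions processed so far, and $S[u]=\scp(u)$ for each of them. Consequently $S=\scp$ at the end.
\end{proposition}

\subsection{Linearity}

A node is marked at most once, so each edge of $G$ causes at most one push.

\begin{proposition}[Scopes are linear]\label{prop:scopelinear}
The scopes and depths of all nodes of a $\lambda$-graph, acyclic or not, can be computed in time $O(n)$.
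\end{proposition}

\section{The Class Pass}

To \emph{number} a set of nodes by a key means to give each node a positive integer not used before, with two nodes getting the same integer exactly when their keys are equal. The keys in Algorithm~\ref{alg:class} are short tuples of small integers, so this needs neither hashing nor comparison sorting~\cite{DST,CP}. A free variable is represented in a key by its node number.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{an acyclic $\lambda$-graph, with $\scp$ and $\dep$}
\KwResult{class numbers $c$ for $\simeq$, $e$ for $\sim$, and $a$ for $\alpha$-equivalence}
\For{$k=0,1,\dots,n-1$}{
  $c:=$ number the nodes $u$ of height $k$ by $\lab(u)$ and the values of $c$ on their children\;
}
$e(\bot):=0$\;
\For{$k=0,1,\dots,n-1$}{
  $e:=$ number the nodes $u$ of depth $k$ by $(c(u),\,e(\scp(u)))$\;
}
$a:=$ number all the nodes $u$ by $(c(u),\,\scp(u))$\;
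\caption{The Class Pass}\label{alg:class}
\end{algorithm}

\begin{proposition}[Correctness and linearity of the Class Pass]\label{prop:class}
Algorithm~\ref{alg:class} runs in time $O(n)$. At the end, $e(u)=e(v)$ if and only if $u\sim v$, and $a(u)=a(v)$ if and only if $\rb{u}=\rb{v}$.
\end{proposition}

Depths and heights also give the order in which to compute the two closures of Proposition~\ref{prop:updown}.

\begin{proposition}[Smallest equivalences]\label{prop:smallest}
If $G$ is acyclic and $Q\subseteq{\sim}$, the classes of $(Q^{\uparrow})^{\#}$ can be computed in time $O(n+|Q|)$.
\end{proposition}

Putting together Theorem~\ref{thm:largest} and Propositions~\ref{prop:quotient}, \ref{prop:updown}, \ref{prop:scopelinear}, \ref{prop:class} and~\ref{prop:smallest} gives the main result.

\begin{theorem}[Maximal sharing is linear]\label{thm:main}
Given an acyclic $\lambda$-graph $G$ with $n$ nodes, one can compute in deterministic time $O(n)$:
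\begin{enumerate}
\item the classes of the largest sharing equivalence on $G$;
\item the $\alpha$-equivalence classes of all nodes of $G$;
\item the smallest $\lambda$-graph whose roots denote the same terms as those of $G$.
\end{enumerate}
Afterwards, any two nodes can be tested for either equivalence in time $O(1)$. For any set $Q$ of pairs of nodes, one can decide in time $O(|Q|)$ whether some sharing equivalence contains $Q$, and if so compute the smallest one in time $O(n+|Q|)$.
\end{theorem}

\begin{remark}[Hashing]
The scheme of~\cite{BOG} allows different terms to be hashed separately. So does ours. Given a hash function $H$, let $c(u)$ be the hash of $\lab(u)$ and of the values of $c$ on the children, and let $e(u)=H(c(u),e(\scp(u)))$. This takes $2n$ calls to $H$. The values do not change when further terms are added to the graph. Barring collisions, they therefore decide $\sim$ across graphs.
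\end{remark}

\section{Cycles, \texorpdfstring{$\eta$}{Eta}, and Domination}\label{sec:beyond}

\paragraph{Cycles.}
Treating scopes as transitions turns any $\lambda$-graph into a deterministic finite automaton (DFA) with one more state.

\begin{definition}[The automaton of a graph]
Let $z_1,\dots,z_k$ be the free variables of $G$. The automaton $A(G)$ has as states the nodes of $G$, all accepting, and a rejecting state $\bot$. Its letters are $\swarrow,\downarrow,\searrow,\uparrow,\bullet$. The first three lead to the corresponding child. The letter $\uparrow$ leads from $u$ to $\scp(u)$, and $\bullet$ leads from $z_i$ to $z_{i-1}$ for $i>1$. All other transitions lead to $\bot$.
\end{definition}

\begin{proposition}\label{prop:automaton}
An equivalence relation on nodes, extended to $\bot$, is a sharing equivalence if and only if the transitions of $A(G)$ preserve it. Hence $u\sim v$ if and only if $u$ and $v$ accept the same language.
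\end{proposition}

By \emph{DFA equivalence} we mean deciding whether two states of a DFA over two letters accept the same language. By \emph{DFA minimisation} we mean partitioning its states by language.

\begin{theorem}[Binders are free]\label{thm:cyclic}
On arbitrary $\lambda$-graphs:
\begin{enumerate}
\item Deciding whether some sharing equivalence contains a query $Q$, and computing the smallest one, takes time $O(n\,\alpha(n)+|Q|)$.
\item Computing $\sim$, the $\alpha$-equivalence classes and $G/{\sim}$ takes time $O(n\log n)$.
\item The decision problem in (1) and DFA equivalence reduce to each other in linear time. So do computing $\sim$ and DFA minimisation.
\end{enumerate}
\end{theorem}

\paragraph{Equality up to $\eta$.}
Contracting $\lambda x.\,f\,x$ requires knowing that $x$ is not free in $f$, which on a shared graph appears to call for a search. But if $x$ is free in $f$, it is the innermost such variable, so the scope of $f$ gives the answer.

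\begin{proposition}[$\eta$ is linear]\label{prop:eta}
From an acyclic $\lambda$-graph one can compute in time $O(n)$ an acyclic $\lambda$-graph, with at most $n$ nodes, representing the $\eta$-normal forms of its roots. Hence the roots can be partitioned by $\eta$-equality in time $O(n)$.
\end{proposition}

\paragraph{Domination.}
An acyclic pre-$\lambda$-graph has a meaning even if it is not dominated. Give each abstraction $\ell$ its own name $x_\ell$, use it for the variables bound by $\ell$, and unfold a node $u$ to a \emph{named term} $t(u)$. An occurrence of $x_\ell$ reached without meeting $\ell$ is simply free. One may ask whether equality stays linear for such graphs.

\begin{proposition}[Without domination]\label{prop:triangle}
From a simple undirected graph $H$ with $m\geq1$ edges and no isolated vertex, one can build in time $O(m)$ an acyclic pre-$\lambda$-graph with two roots, whose named terms are $\alpha$-equivalent if and only if $H$ has no triangle.
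\end{proposition}

A linear test without domination would thus detect triangles in linear time. We know of no such algorithm; see~\cite{AYZ} for the classical bounds.

\section{Conclusions}

Finding all equivalent subterms of a shared $\lambda$-term costs no more, asymptotically, than confirming one equality. The reason is that the effect of binders is captured by one pointer per node, and these pointers can be computed in linear time.

For cyclic terms the same pointers reduce both problems to their first-order versions. Whether the remaining factors $\alpha(n)$ and $\log n$ are necessary is left open. By Theorem~\ref{thm:cyclic}, both are questions about finite automata alone.

\appendix

\section{Scopes and Readbacks}

\subsection{Chains}

\begin{proof}[Proof of Lemma~\ref{lem:nesting}]
(1) Let $\pi$ be a path from $u$ to a variable bound by $\ell$ that avoids $\ell$. In particular $u\neq\ell$. Any path from a root to $u$, followed by $\pi$, contains $\ell$ by domination. So its first part contains $\ell$.

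(2) Let $\ell\in\Lo(u')$ with $\ell\ne u$. Putting $u$ in front of a path that witnesses $\ell\in\Lo(u')$ gives a path that witnesses $\ell\in\Lo(u)$.

(3) Fix a spanning forest. By (1), the members of $\Lo(u)$ are proper ancestors of $u$. Let $m$ be the lowest, and let $\ell$ be another. The forest path from $m$ to $u$ avoids $\ell$. Followed by a witness of $\ell\in\Lo(u)$, it shows that $\ell\in\Lo(m)$. If some $m'\neq m$ in $\Lo(u)$ had the same property, then $m\in\Lo(m')$. By (1), $m$ would be a proper ancestor of $m'$, contrary to its choice.
\end{proof}

\begin{lemma}[Chains]\label{lem:chains}
\leavevmode
\begin{enumerate}
\item Every member of $\Lo(u)$ occurs in $\Ch(u)$. Hence
\[\dep(u)=\max\bigl(\{0\}\cup\{\dep(\ell)+1:\ell\in\Lo(u)\}\bigr).\]
\item If $u'$ is a child of $u$, then $\Ch(u')$ is a prefix of $\Ch^+(u)$.
\item Let $u_0,\dots,u_k$ be a path, and let $i<\dep(u_k)$. If one of $u_0,\dots,u_{k-1}$ is an abstraction of depth $i$, then $\Ch_i(u_k)$ is the last such node. Otherwise $i<\dep(u_0)$ and $\Ch_i(u_k)=\Ch_i(u_0)$.
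\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows by induction on $\dep(u)$ from $\Lo(u)\subseteq\{\scp(u)\}\cup\Lo(\scp(u))$. The entries of $\Ch(u)$ have depth less than $\dep(u)$, and the last one belongs to $\Lo(u)$ and has depth $\dep(u)-1$. This gives the formula.

(2) The claim is trivial if $\scp(u')=\bot$. Otherwise $\scp(u')\in\Lo(u)\cup\{u\}$ by Lemma~\ref{lem:nesting}(2), so $\scp(u')$ is an entry of $\Ch^+(u)$ by (1). The prefix of $\Ch^+(u)$ that ends at this entry is $\Ch^+(\scp(u'))=\Ch(u')$.

(3) We use induction on $k$, the case $k=0$ being trivial. Let $k>0$. By (2), $\Ch_i(u_k)$ is entry $i$ of $\Ch^+(u_{k-1})$, so $i\le\dep(u_{k-1})$. If $i=\dep(u_{k-1})$, this entry is $u_{k-1}$, which is therefore an abstraction of depth $i$, and the last one. If $i<\dep(u_{k-1})$, then $u_{k-1}$ does not have depth $i$ and $\Ch_i(u_k)=\Ch_i(u_{k-1})$, so the induction hypothesis applies.
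\end{proof}

\subsection{Readbacks}

\begin{lemma}[No capture]\label{lem:capture}
Let $u\cdot\tau$ be a bound variable of depth $i+1$. If $u\cdot\sigma$ is an abstraction of depth $i$ for some prefix $\sigma$ of $\tau$, then in $\rb{u}$ the position $\tau$ is bound at the longest such $\sigma$. Otherwise $\tau$ is loose, with label $\Ch_i(u)$.
\end{lemma}

\begin{proof}
The binder is $\ell=\Ch_i(u\cdot\tau)$, an abstraction of depth $i$. Apply Lemma~\ref{lem:chains}(3). In the first case $u\cdot\sigma=\ell$, and $\ell$ does not occur later on the path, by the choice of $\sigma$. In the second case $\ell$ is not on the path at all, and $\ell=\Ch_i(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
($\Leftarrow$) Since $u\simeq v$, the two readbacks have the same positions, with the same kinds of nodes and the same free variables. By Lemma~\ref{lem:capture}, the remaining labels of $\rb{u}$ are determined by the map $\tau\mapsto\lab(u\cdot\tau)$ and by $\Ch(u)$. Both are the same for $v$, the second because $\scp(u)=\scp(v)$.

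($\Rightarrow$) Equal readbacks give $\Lo(u)=\Lo(v)$, and so $\scp(u)=\scp(v)$. They also give the same traces, kinds and names. It remains to prove $\dep(u\cdot\tau)=\dep(v\cdot\tau)$, which we do by induction on the length of $\tau$.

Let $\ell\in\Lo(u\cdot\tau)$, witnessed by a path of trace $\rho$ from $u\cdot\tau$. That path avoids $\ell$, so there are two cases for the position $\tau\rho$ of $\rb{u}$.
\begin{itemize}
\item \emph{It is loose, with label $\ell$.} The same holds in $\rb{v}$, so $\ell\in\Lo(v\cdot\tau)$.
\item \emph{It is bound at a proper prefix $\sigma$ of $\tau$.} The same holds in $\rb{v}$. So $\ell'=v\cdot\sigma$ is the binder of $v\cdot\tau\rho$ and does not occur after position $\sigma$ on the path from $v$. Hence $\ell'\in\Lo(v\cdot\tau)$. By induction, $\dep(\ell')=\dep(u\cdot\sigma)=\dep(\ell)$.
\end{itemize}
In both cases $\Lo(v\cdot\tau)$ has a member of depth $\dep(\ell)$. Lemma~\ref{lem:chains}(1) gives $\dep(u\cdot\tau)\le\dep(v\cdot\tau)$, and the converse inequality follows by symmetry.
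\end{proof}

\section{Sharing Equivalences}

If $R$ is a bisimulation and $u\mathrel R v$, then the same traces exist from $u$ and from $v$, and $u\cdot\tau\mathrel R v\cdot\tau$ for each of them. This follows by induction on $\tau$, and we use it freely. In an acyclic graph it implies $\hgt(u)=\hgt(v)$.

\begin{proof}[Proof of Proposition~\ref{prop:acyclic}]
By Lemma~\ref{lem:nesting}(3), the members of $\Lo(u)$ have pairwise distinct heights, all greater than $\hgt(u)$, and $\scp(u)$ has the least height among them.

Let $u\mathrel R v$ and $\ell=\scp(u)\ne\bot$. Choose $\tau$ such that $u\cdot\tau$ is a variable bound by $\ell$. Then $v\cdot\tau$ is a variable whose binder $\ell'$ satisfies $\ell\mathrel R\ell'$. We have
\[\hgt(\ell')=\hgt(\ell)>\hgt(u)=\hgt(v),\]
so no path from $v$ contains $\ell'$. Hence $\ell'\in\Lo(v)$. In particular $\scp(v)\ne\bot$, and $\hgt(\scp(v))\le\hgt(\ell')=\hgt(\scp(u))$.

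The symmetric argument shows that $\scp(v)\neq\bot$ implies $\scp(u)\neq\bot$, and gives the opposite inequality. So $\scp(v)$ and $\ell'$ are members of $\Lo(v)$ of equal height. They coincide, and $\scp(u)\mathrel R\scp(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
Unfolding~\eqref{eq:sim} shows that $u\sim v$ if and only if $\Ch^+(u)$ and $\Ch^+(v)$ have the same length and are related entry by entry by $\simeq$. Thus $\sim$ is an equivalence relation.

Let $u\sim v$. The two nodes have the same label, so they have the same kind, and are equal if they are free variables. Their scopes are related by definition. This covers the binders of bound variables. Let $u'$ and $v'$ be corresponding children. Then $u'\simeq v'$, and so $\dep(u')=\dep(v')$. By Lemma~\ref{lem:chains}(2), $\Ch(u')$ and $\Ch(v')$ are prefixes of $\Ch^+(u)$ and $\Ch^+(v)$ of the same length. They are therefore related entry by entry by $\simeq$, and $u'\sim v'$. So $\sim$ is a sharing equivalence.

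Now let $R$ be a scoped bisimulation. Following scopes until $\bot$ shows that related nodes have equal depths, and hence equal labels. Since $u\mathrel R v$ implies $u\cdot\tau\mathrel R v\cdot\tau$, we get $R\subseteq{\simeq}$. Induction on depth, using~\eqref{eq:sim}, gives $R\subseteq{\sim}$.

Finally, when $\scp(u)=\scp(v)$ the conditions $u\sim v$ and $u\simeq v$ are equivalent. The claim about readbacks is then Proposition~\ref{prop:alpha}. Roots have scope $\bot$, by Lemma~\ref{lem:nesting}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quotient}]
Kinds, names, children and binders are well defined on classes, because $\sim$ is a bisimulation. The paths from a class $[u]$ are exactly the images of the paths from $u$. So every class is reachable from a root, and the quotient of an acyclic graph is acyclic.

Let $r$ be a root, and let $r\cdot\tau$ be a variable whose binder $\ell$ has depth $i$. By domination the path contains $\ell$, so its image contains $[\ell]$. This proves that the quotient is dominated. By Lemma~\ref{lem:capture}, $\tau$ is bound in $\rb{r}$ at the last position $\sigma$ holding an abstraction of depth $i$. All members of $[\ell]$ are abstractions of depth $i$, so $\sigma$ is also the last position of $[\ell]$ on the image path. Hence $\rb{[r]}=\rb{r}$.

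Let $H$ be a $\lambda$-graph with the same set of readbacks of roots as $G$. Let $U$ be the disjoint union of $G$ and $H$, with free variables of the same name identified. This is a $\lambda$-graph. Paths from a node, and hence scopes and labels, are the same in $U$ as in the original graph. So the relation $\sim$ of $U$ restricts to those of $G$ and $H$.

Every node of $G$ has the form $r\cdot\tau$ with $r$ a root. By Theorem~\ref{thm:largest}, $r\sim r'$ for some root $r'$ of $H$, and then $r\cdot\tau\sim r'\cdot\tau$. The same holds with $G$ and $H$ exchanged. Every class of $U$ thus meets both graphs, and a class contains a root of one if and only if it contains a root of the other. Therefore $G/{\sim}$, $U/{\sim}$ and $H/{\sim}$ are isomorphic. So $H$ has at least as many nodes as $G/{\sim}$, and in case of equality $H$ is isomorphic to $H/{\sim}$, hence to $G/{\sim}$.
\end{proof}

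\begin{proof}[Proof of Proposition~\ref{prop:updown}]
Put $E=(Q^{\uparrow})^{\#}$. Every sharing equivalence that contains $Q$ contains $E$. In particular $E\subseteq{\sim}$, so nodes related by $E$ have equal labels. Since $E$ is an equivalence closed under passing to children, and the binder of a variable is its scope, it remains to show that $E$ is scoped.

Let $E'$ consist of the pairs $(u,v)$ such that $\Ch^+(u)$ and $\Ch^+(v)$ have the same length and are related entry by entry by $E$. Then $E'$ is an equivalence, and $Q^{\uparrow}\subseteq E'\subseteq E$. Let $u\mathrel{E'}v$, and let $u',v'$ be corresponding children. Then $u'\mathrel E v'$. By Lemma~\ref{lem:chains}(2), their chains are prefixes of $\Ch^+(u)$ and $\Ch^+(v)$ of equal length. Hence $u'\mathrel{E'}v'$. By the minimality of $E$ we have $E'=E$, and so $E$ is scoped.
\end{proof}

\section{The Scope Pass}

We use the following consequence of Lemma~\ref{lem:nesting}, in which ancestors are taken in the forest $F$ of the algorithm.

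\begin{lemma}[Regions]\label{lem:regions}
Let $w\in\Rg(m)$. Then $m$ is a proper ancestor of $w$, and every parent of $w$ in $G$ belongs to $\Rg(m)\cup\{m\}$. Every node other than $m$ on the forest path from $m$ to $w$ belongs to $\Rg(m)$.
\end{lemma}

\begin{proof}
The first two claims are Lemma~\ref{lem:nesting}(1) and~(2). For the third, apply the second repeatedly, going up from $w$ until $m$ is reached.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariant}]
Assume the invariant before phase $\ell$. It holds trivially before the first phase. An abstraction is processed before each of its proper ancestors. If $\ell\in\Rg(m)$, then $m$ is such an ancestor and has not been processed. So $\ell$ is unmarked at the start of the phase, and the test $t\neq\ell$ keeps it unmarked throughout.

\medskip\noindent\emph{Correctness.}
We show that every node placed in $W$ lies in $\Rg(\ell)\cup\{\ell\}$. This is true of the variables bound by $\ell$. Suppose that it is true of the popped node $w$. Since $\ell$ is unmarked, $t=\find(w)$ lies on the forest path from $\ell$ to $w$. If $t\ne\ell$, Lemma~\ref{lem:regions} shows that $t\in\Rg(\ell)$, that $t$ is not a root, and that all its parents lie in $\Rg(\ell)\cup\{\ell\}$.

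In that case $t$ was unmarked, so it lies in no region processed earlier. A member of $\Lo(t)$ lower than $\ell$ would have been processed earlier. Thus $\ell$ is the lowest member of $\Lo(t)$, that is, $\scp(t)=\ell$.

Only unmarked nodes get marked, and each marking causes finitely many pushes. So the phase terminates.

\medskip\noindent\emph{Completeness.}
Let $f(w)$ be the value of $\find(w)$ at the end of the phase.

We first show that $f(w)=\ell$ for every node $w$ ever placed in $W$ during the phase, by induction on the distance from $w$ to its root in $F$. Let $t$ be the value found when $w$ is popped. If $t=\ell$, we are done. Otherwise $t$ is marked, and its forest parent $p$ is pushed. All nodes from $w$ up to $t$ are now marked, so $f(w)=f(p)$. The node $p$ is a proper ancestor of $w$, and $f(p)=\ell$ by induction.

We now show that $f(w)=\ell$ for every $w\in\Rg(\ell)$, by induction on the length of a shortest path that avoids $\ell$ and leads from $w$ to a variable bound by $\ell$. If the length is zero, $w$ was placed in $W$ initially. Otherwise let $w'$ be the next node of the path. By induction $f(w')=\ell\ne w'$, so $w'$ is marked. There are two cases.
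\begin{itemize}
\item \emph{$w'$ was marked in this phase.} Then its parent $w$ was pushed, and $f(w)=\ell$ by the previous paragraph.
\item \emph{$w'$ was marked earlier.} Then $w'\in\Rg(m)$ for some $m$ processed earlier, and $w\in\Rg(m)\cup\{m\}$ by Lemma~\ref{lem:regions}. By the invariant, all of $\Rg(m)$ is marked. So the forest paths from $m$ to $w$ and from $m$ to $w'$ are marked, except possibly for $m$. Hence $f(w)=f(m)=f(w')=\ell$.
\end{itemize}
Since $\ell\notin\Rg(\ell)$, every node of $\Rg(\ell)$ is marked. This restores the invariant.

After the last phase, an unmarked node $u$ lies in no region. So $\Lo(u)=\emptyset$ and $S[u]=\bot=\scp(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scopelinear}]
The graph has at most $2n$ edges to children. The forest, the lists of parents and the lists of variables of each binder are built in time $O(n)$. Each bound variable is placed in $W$ once at the start of a phase. Each edge causes at most one push, when its target is marked. So there are at most $3n$ calls to $\find$ and at most $n$ calls to $\mrk$, which cost $O(n)$ by Theorem~\ref{thm:gt}.

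The output is correct by Proposition~\ref{prop:invariant}. Since $\scp(u)$ is discovered before $u$, the depths are obtained in one further scan, in order of discovery.
\end{proof}

\section{The Class Pass}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
We have $u\simeq v$ if and only if the labels are equal and the corresponding children are related by $\simeq$. In that case the heights are equal. Children have smaller height than their parents, so induction on height shows that $c$ represents $\simeq$. Similarly, nodes related by $\sim$ have equal depth and scopes have smaller depth, so induction on depth and~\eqref{eq:sim} show that $e$ represents $\sim$. The claim about $a$ is Proposition~\ref{prop:alpha}.

Heights are computed in reverse topological order, and nodes are distributed by height and by depth, in time $O(n)$. Each key is a tuple of a bounded number of integers of magnitude $O(n)$. Allocate once an array of $O(n)$ empty buckets. To group $j$ nodes by one component, put them in the corresponding buckets while listing the buckets used, then collect and empty only those buckets. This costs $O(j)$. Splitting each group again by the next component, and so on, numbers $j$ nodes by their keys in time $O(j)$. Each node is numbered three times, so the total is $O(n)$.
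\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smallest}]
Both closures are instances of one problem. We are given pairs $P\subseteq{\sim}$, a \emph{rank} with values in $\{0,\dots,n-1\}$ that is constant on the classes of $\sim$, and a bounded number of partial functions on nodes that strictly decrease the rank. On each class of $\sim$, each function is either undefined, or everywhere defined with values in a single class. We want the least equivalence $E$ containing $P$ and preserved by the functions. Note that $E\subseteq{\sim}$.

Keep a list of pairs for each rank, filled initially from $P$. Process the ranks in decreasing order. At each rank, compute the connected components of the undirected graph formed by the nodes and the listed pairs of that rank. Choose a representative $v$ in each component. For each other node $u$ of the component and each function $g$ defined on it, add $(g(u),g(v))$ to the list of its rank, which is smaller.

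By induction every listed pair belongs to $E$, so its two nodes do have the same rank. Conversely, the components form an equivalence that contains $P$. It is preserved by each $g$, because the images of all nodes of a component are equal to, or paired with, the image of its representative. So the components are the classes of $E$. Only $O(n)$ pairs are added, and the time is $O(n+|P|)$.

Apply this first to $Q$, with rank $\dep$ and the function $\scp$, regarded as undefined where it is $\bot$. The result is $Q^{\uparrow}$, which is generated by at most $n$ pairs. Apply it again to these pairs, with rank $\hgt$ and the three child functions. The result is $(Q^{\uparrow})^{\#}$.
\end{proof}

\section{Cycles, \texorpdfstring{$\eta$}{Eta}, and Domination}

\begin{proof}[Proof of Proposition~\ref{prop:automaton}]
A sharing equivalence is preserved by the first four letters, by definition. It is preserved by $\bullet$ because it relates a free variable only to itself.

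Conversely, suppose that an equivalence is preserved by all letters and keeps $\bot$ alone in its class. Say that a letter is \emph{live} at $u$ if it does not lead to $\bot$. Related nodes have the same live letters, and these determine the kind. Indeed $\swarrow$ is live exactly at applications and $\downarrow$ exactly at abstractions, while among variables $\uparrow$ is live exactly at the bound ones. Iterating $\bullet$ shows that $z_i$ and $z_j$ are related only if $i=j$. The conditions on children, scopes and binders are preservation by the first four letters.

Language equivalence is the largest equivalence that is preserved by the transitions and separates accepting from rejecting states. The last claim thus follows from Theorem~\ref{thm:largest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
By Proposition~\ref{prop:scopelinear}, $A(G)$ can be built in time $O(n)$.

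(1) Replace $Q$ by a spanning forest of the undirected graph that it defines, which has fewer than $n$ pairs. Then run the procedure of Hopcroft and Karp~\cite{HK}: take a pending pair and, if its states are in different classes, merge the classes and add the five pairs of successors. This computes the least equivalence containing $Q$ and preserved by the transitions. It performs $O(n)$ set operations, which take time $O(n\,\alpha(n))$~\cite{Tarjan75}. By Proposition~\ref{prop:automaton}, a sharing equivalence containing $Q$ exists if and only if $\bot$ remains alone in its class, and the result is then the smallest one.

(2) Hopcroft's algorithm~\cite{Hopcroft} partitions the states of a DFA over a fixed alphabet by language in time $O(n\log n)$. This gives $\sim$, and the quotient is then built in linear time. By Theorem~\ref{thm:largest}, numbering the nodes by their class and their scope gives the $\alpha$-equivalence classes.

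(3) \emph{From graphs to automata.} Code the five letters by binary words of length three. Replace each state $p$ of $A(G)$ by states $(p,w)$, with $w$ a binary word of length at most two. The state $(p,\varepsilon)$ accepts if $p$ does, and the other states reject. Reading a bit extends $w$. The third bit leads to $(p',\varepsilon)$, where $p'$ is the successor of $p$ under the coded letter, or is $\bot$ if the word codes no letter. The language of $(p,\varepsilon)$ is the code of the language of $p$. This reduces computing $\sim$ to DFA minimisation.

For a nonempty query $\{(u_1,v_1),\dots,(u_q,v_q)\}$, add rejecting states $p_1,\dots,p_q$. From $p_i$, the letter $0$ leads to $(u_i,\varepsilon)$ and the letter $1$ leads to $p_{i+1}$, where $p_{q+1}=(\bot,\varepsilon)$. Add states $p'_1,\dots,p'_q$ in the same way for the $v_i$. Then $p_1$ and $p'_1$ accept the same language if and only if $u_i\sim v_i$ for all $i$.

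\emph{From automata to graphs.} For each state $p$ with successors $p_0$ and $p_1$, create a root
\[N_p=(b_p\;N_{p_0})\;N_{p_1},\]
made of two applications. Here $b_p$ is one of two free variables, according to whether $p$ accepts. The graph has linear size and no abstraction, so it is a $\lambda$-graph. The readback of $N_p$ is a binary tree recording which words are accepted from $p$. By Theorem~\ref{thm:largest}, $N_p\sim N_{p'}$ if and only if $p$ and $p'$ accept the same language. This gives both converse reductions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eta}]
We use the named terms $t(u)$ of Section~\ref{sec:beyond}. The name $x_\ell$ is free in $t(u)$ if and only if $\ell\in\Lo(u)$. Recall that $\eta$-reduction is terminating and confluent, and preserves the set of free variables.

Compute the scopes once. Throughout the proof, $\Lo$, $\scp$, $\hgt$ and $t$ refer to the original graph. Process the nodes by increasing height, defining a node $\nu(u)$ as follows. First replace each child $v$ of $u$ by $\nu(v)$. If $u$ is an abstraction whose body is now an application with children $f$ and $x$, where $x$ is a variable bound by $u$ and $\scp(f)\ne u$, set $\nu(u)=f$. In all other cases set $\nu(u)=u$. This takes constant time per node.

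By induction $\hgt(\nu(u))\le\hgt(u)$ and $\nu(\nu(u))=\nu(u)$. In particular the modified graph is acyclic. Let $t'$ denote named terms in the modified graph. We prove by induction on height that $t'(\nu(u))$ is the $\eta$-normal form of $t(u)$.

The claim is immediate for variables and applications. Let $u$ be an abstraction with original body $b$. Then $t(u)$ reduces to $\lambda x_u.\,t'(\nu(b))$, whose body is normal. This term is a redex if and only if $\nu(b)$ is an application with children $f$ and $x$, the variable $x$ is bound by $u$, and $x_u$ is not free in $t'(f)$. Its contractum is then $t'(f)$, which is normal. So it suffices to show that, when $\nu(b)$ is an application with left child $f$, the name $x_u$ is free in $t'(f)$ if and only if $\scp(f)=u$.

We have $\nu(f)=f$, so by induction $t'(f)$ and $t(f)$ have the same free variables. These are also free in $t'(\nu(b))$, and hence in $t(b)$. Therefore $x_u$ is free in $t'(f)$ if and only if $u\in\Lo(f)$, and
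\[\Lo(f)\subseteq\Lo(b)\subseteq\Lo(u)\cup\{u\}.\]
If $u\in\Lo(f)$, this inclusion and Lemma~\ref{lem:nesting}(3) give $\scp(f)=u$. The converse is clear. This proves the claim.

Take as new roots the nodes $\nu(r)$, for $r$ an old root, and keep only the nodes reachable from them. No name $x_\ell$ is free in $t(r)$, so none is free in $t'(\nu(r))$. Thus every path from a new root to a bound variable contains its binder, and the result is a $\lambda$-graph. Two old roots are $\eta$-equal if and only if the corresponding new roots have the same readback. Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
Let the vertices of $H$ be $1,\dots,k$, and let $z$ be a free variable. Define shared terms by
\[
t_i^0=x_i,\qquad t_i^{j+1}=z\;t^j_{i_1}\cdots t^j_{i_d}\quad(j=0,1,2),
\]
where $i_1,\dots,i_d$ are the neighbours of $i$. The two roots are
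\[
z\,(\lambda x_1.\,t_1^3)\cdots(\lambda x_k.\,t_k^3)
\qquad\text{and}\qquad
z\,(\lambda y_1.\,t_1^3)\cdots(\lambda y_k.\,t_k^3).
\]
The binder of the variable node $x_i$ is the abstraction $\lambda x_i$, and no variable has binder $\lambda y_i$. Each $t_i^j$ is built once, so the construction takes time $O(m)$.

The name $x_i$ occurs in $t_i^3$ if and only if $H$ has a walk of length three from $i$ to itself, that is, a triangle through $i$. The terms $\lambda x_i.\,t_i^3$ and $\lambda y_i.\,t_i^3$ are $\alpha$-equivalent if and only if $x_i$ does not occur in $t_i^3$. So the named terms of the two roots are $\alpha$-equivalent if and only if $H$ has no triangle.
\end{proof}

\end{document}
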